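\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Etop}{E_{\rm top}}
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}

\title{On the Uniqueness of the Universe Created out of Nothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berman and Trevisan found a Robertson--Walker Universe, with $p=-\rho/3$, that
starts with no mass and then inflates. We prove that its flat version is the
only Universe of zero energy in a class of solutions with no symmetry, no
smallness assumption and no curvature bound. The class consists of closed
Universes containing three winding massless scalar fields, together with any
other matter that obeys the usual energy conditions. We obtain a sharp
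topological lower bound for the reduced energy of every Cauchy surface. If this
energy tends to zero at the initial singularity, then homogeneity, isotropy,
flatness, the equation of state and the scale-factor all follow. Exact
inhomogeneous solutions show that a vanishing initial mass would not suffice.
\end{abstract}
\keywords{Zero energy Universe; Positive energy theorem; Cosmological constant;
Inflation; EoS.}
\maketitle

\section{Introduction}

A Universe could come from nothing only if its creation cost no energy
\cite{Tryon}. Several calculations assign zero total energy to
Robertson--Walker models \cite{CooIs,Berman2009}. Berman and Trevisan \cite{BT}
gave the idea a classical form. From the Machian relation $GM=\gamma R$ between
mass and scale-factor they obtained $p=-\rho/3$. With a cosmological constant
$\Lambda=3\beta^{2}$ they then found $R\propto\sinh\beta t$, so that the mass is
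initially zero and the later expansion is exponential. Their metric is assumed
to be homogeneous and isotropic from the start.

Here we ask whether zero energy selects this Universe from among the
inhomogeneous ones. The question needs an energy that is defined without
symmetry. Fischer and Moncrief \cite{FM} introduced one for closed vacuum
Universes, the reduced Hamiltonian, and showed that it decreases during the
expansion. It has been extended to $\Lambda>0$ \cite{FK,MM} and to matter
\cite{Mondal}. The known lower bound for it is set by the Yamabe invariant,
which by Perelman's work measures only the hyperbolic part of space
\cite{Anderson}. That bound is trivial on the torus, and it can be attained only
by an empty Universe.

We shall prove a sharp bound which is positive on the torus, and which is
attained by the flat Berman--Trevisan Universe (Theorem 1). The energy is
measured from this minimum. We then show that a Universe whose energy tends to
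zero at its beginning is exactly that solution (Theorem 2). For any other value
of the energy, the same bound controls how much of space inflates (Theorem 3).
The main tool is Stern's inequality for harmonic one-forms \cite{Stern}. We set
$8\pi G=c=1$.

\section{The EoS and the energy for the very early Universe}

A perfect fluid with $p=-\rho/3$ has an imaginary sound speed, so it cannot be
used for the inhomogeneous problem. The same EoS is known to come from scalar
fields that are linear in the space coordinates (see \cite{Lee,Solid}), and
these obey well-posed, causal equations. We therefore take a field
$\phi=(\phi^{1},\phi^{2},\phi^{3})$ with values in a flat torus
$\mathbb{T}=\mathbb{R}^{3}/\Gamma$, where $\Gamma$ is any lattice, and consider
\begin{equation}
G_{\mu\nu}+\Lambda\bar g_{\mu\nu}
=\sum_{i}\Big(\partial_{\mu}\phi^{i}\partial_{\nu}\phi^{i}
-\tfrac12\bar g_{\mu\nu}\,\partial_{\lambda}\phi^{i}\partial^{\lambda}\phi^{i}\Big)
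+T'_{\mu\nu},\qquad \Box\phi^{i}=0, \label{field}
\end{equation}
with $\Lambda=3\beta^{2}$, $\beta\geq0$. The tensor $T'$ describes all other
matter. It is arbitrary, except that it obeys the dominant energy condition. By
the Bianchi identity it is conserved.

All fields are smooth, and spacetime is globally hyperbolic. Cauchy surfaces
$\Sigma$ are taken to be smooth and spacelike. They are closed, connected and
orientable, and $\phi|_{\Sigma}$ has nonzero degree. No other restriction is
placed on their topology. We orient them so that
\begin{equation}
V_{0}=\int_{\Sigma}d\phi^{1}\wedge d\phi^{2}\wedge d\phi^{3}
=(\deg\phi)\Vol(\mathbb{T})>0 .
\end{equation}
This number is the same on every Cauchy surface.

Let $R(t)$ be the solution of $\dot R^{2}=\beta^{2}R^{2}+\frac12$ with $R(0)=0$:
\begin{equation}
R(t)=\frac{\sinh\beta t}{\sqrt2\,\beta}
\qquad\big(R=t/\sqrt2\ \text{ if }\beta=0\big). \label{scale}
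\end{equation}
The metric
\begin{equation}
ds^{2}=-dt^{2}+R(t)^{2}\hat g,\qquad 0<t<\infty, \label{coast}
\end{equation}
has Ricci components $-3\ddot R/R=-\Lambda$ in the time direction, and
$\Ric(\hat g)+(R\ddot R+2\dot R^{2})\hat g=\Ric(\hat g)+(\Lambda R^{2}+1)\hat g$
in space. Hence it solves (\ref{field}), with $T'=0$ and $\phi$ independent of
$t$, whenever
\begin{equation}
\Ric(\hat g)=\sum_{i}d\phi^{i}\otimes d\phi^{i}-\hat g,
\qquad \Delta_{\hat g}\phi^{i}=0 . \label{HE}
\end{equation}
These are the harmonic-Einstein equations of \cite{List,Muller}. We call
(\ref{coast}) a \emph{coasting solution}. For a flat torus with
$\phi^{i}=x^{i}$ we get
\begin{equation}
\rho=\frac{3}{2R^{2}},\qquad p=-\frac{\rho}{3},\qquad
M=\rho V=\frac32V_{0}R .
\end{equation}
This is the $k=0$ solution of \cite{BT}, with space compactified and the
comoving unit of length rescaled. We call it the \emph{BT Universe}.

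Consider now any Cauchy surface $\Sigma$. Let $g$ be its metric, $S$ its scalar
curvature, and $n$ its future unit normal. Write its second fundamental form as
$K=\sigma+\frac13Hg$ with $\sigma$ trace-free, so that $H>0$ means expansion.
From now on $d\phi$ is the differential along $\Sigma$, and $\dot\phi=n(\phi)$.
Put
\begin{equation}
h=\Big[\tfrac29\max(H^{2}-3\Lambda,\,0)\Big]^{1/2},\qquad
D=|\sigma|^{2}+|\dot\phi|^{2}+2T'(n,n)\geq0 .
\end{equation}
The Hamiltonian constraint reads
\begin{equation}
|d\phi|^{2}-S=\tfrac23(H^{2}-3\Lambda)-D\leq3h^{2}-D . \label{constraint}
\end{equation}
On the surfaces of constant $t$ in (\ref{coast}) we have $h=1/R$. We define the
\emph{energy} of $\Sigma$ by
\begin{equation}
E(\Sigma)=\int_{\Sigma}h^{3}\,dV-V_{0} . \label{energy}
\end{equation}

When $H$ is constant, the integral is a fixed multiple of the reduced
Hamiltonian of \cite{FM,FK}. In that case $E$ also has a Machian meaning. Set
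$R=1/h$, and let $\mathcal{M}=\int(\rho+\frac12|\sigma|^{2}-\frac12S)\,dV$ be
the mass of the matter together with that of the shear and the curvature. The
constraint gives $\mathcal{M}=\frac32V/R^{2}$, so that
\begin{equation}
E=\frac23\,\frac{\mathcal{M}}{R}-V_{0}. \label{mach}
\end{equation}
Thus $E$ is, up to a factor, the excess of the Machian ratio over its BT value.

We also need the Thurston seminorm $\|\cdot\|_{T}$ on
$H^{1}(\Sigma;\mathbb{R})$ \cite{Thurston}. For an integral class it is the
least value of $\sum\max(0,-\chi(F_{i}))$ over embedded oriented surfaces
$\bigcup F_{i}$ dual to the class. It extends to a continuous seminorm, which
vanishes on the duals of spheres and tori. Define the topological constant
\begin{equation}
\Etop=2\pi\max_{e\in\mathbb{R}^{3},\,|e|=1}\big\|[e\cdot d\phi]\big\|_{T}\ \geq0 .
\end{equation}
It is zero when $\Sigma$ is a torus.

\begin{theorem}
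Every Cauchy surface satisfies
\begin{equation}
E(\Sigma)\geq\Etop\geq0 . \label{main}
\end{equation}
Suppose that $E(\Sigma)=\Etop$ on one surface. Then $T'=0$ everywhere and, up to
time orientation, spacetime is an open part of a coasting solution. The metric
$\hat g$ is locally the product of a surface and a line, and $\Sigma$ is a
surface of constant $t$. If $E(\Sigma)=0$, this solution is the BT Universe.
\end{theorem}

We obtain the theorem from two lemmas, which hold for an arbitrary metric on
$\Sigma$. For an embedded oriented sphere $s$, let $\eta_{s}$ be the harmonic
one-form Poincar\'e dual to it. Let $W$ be the span of all the $\eta_{s}$. Given
$\alpha\in H^{1}(\Sigma;\mathbb{R})$, let $\omega$ be its harmonic
representative minus the $L^{2}$ projection of that representative on $W$. Write
$f=|\omega|$.

\begin{lemma}
With this choice of $\omega$,
\begin{equation}
-\int Sf\,dV\geq4\pi\|\alpha\|_{T}
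+\int_{f>0}\frac{|\nabla\omega|^{2}}{f}\,dV . \label{sternW}
\end{equation}
\end{lemma}

When $W=0$ and $\alpha$ is integral, this is in \cite{Stern}. The projection
allows $\Sigma$ to contain non-separating spheres.

\medskip\noindent\emph{Proof.} The seminorm vanishes on $W$, so
$\|[\omega]\|_{T}=\|\alpha\|_{T}$, and we may suppose $\omega\neq0$. Choose
nonzero harmonic forms $\omega_{j}$ with rational periods that converge smoothly
to $\omega$. Put $f_{j}=|\omega_{j}|$ and
$\delta_{j}=\|\omega_{j}-\omega\|_{L^{2}}$. Then $\omega_{j}=du_{j}$ for a
harmonic map $u_{j}:\Sigma\to\mathbb{R}/\lambda_{j}\mathbb{Z}$ with some
$\lambda_{j}>0$. Theorem 1.1 of \cite{Stern} holds for any nonconstant harmonic
map from a closed oriented three-manifold to a circle. Combined with the coarea
formula, it states that
\begin{equation}
4\pi\int_{0}^{\lambda_{j}}\chi\big(u_{j}^{-1}(\theta)\big)\,d\theta
\geq\int_{f_{j}>0}\Big(\frac{|\nabla\omega_{j}|^{2}}{f_{j}}+Sf_{j}\Big)dV .
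\label{stern}
\end{equation}
A regular level surface is dual to $[\omega_{j}]/\lambda_{j}$. If
$m_{j}(\theta)$ of its components are spheres, then
$\chi\leq-\|[\omega_{j}]\|_{T}/\lambda_{j}+2m_{j}(\theta)$. By Fatou's lemma and
the continuity of the seminorm, it remains only to show that
$\int m_{j}\,d\theta\to0$.

Let $s$ be one of these spheres, oriented by $\omega_{j}$. Harmonic forms make
up a finite-dimensional space, so
$\|\eta_{s}\|_{L^{2}}^{2}=\int_{s}*\eta_{s}\leq C\|\eta_{s}\|_{L^{2}}\Area(s)$,
with $C$ depending only on the metric. Since $\omega$ is orthogonal to $W$,
\begin{equation}
0<\int_{s}f_{j}\,dA=\int_{s}*\omega_{j}
=\langle\eta_{s},\omega_{j}-\omega\rangle_{L^{2}}
\leq C\delta_{j}\Area(s). \label{flux}
\end{equation}
In particular $\eta_{s}$ represents a nonzero integral class. Its norm is
therefore bounded below, and so $\Area(s)\geq A_{0}$ for a constant $A_{0}>0$
depending only on the metric.

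Let $U_{j}$ be the union of all the spherical components of regular levels.
Integrating (\ref{flux}) over $\theta$ gives
$\int_{U_{j}}f_{j}^{2}\leq C\delta_{j}\int_{U_{j}}f_{j}$. The Cauchy--Schwarz
inequality then gives $\int_{U_{j}}f_{j}\leq C\delta_{j}\Vol(\Sigma)$. Using the
coarea formula once more,
$A_{0}\int m_{j}\,d\theta\leq\int_{U_{j}}f_{j}\to0$. \eop

Fix a unit vector $e$, and rotate the axes of field space so that
$e\cdot d\phi=d\phi^{1}$. We apply Lemma 1 to $\alpha=[d\phi^{1}]$. Define
\begin{align}
P&=f\big(|d\phi^{2}|^{2}+|d\phi^{3}|^{2}\big)
-2*(\omega\wedge d\phi^{2}\wedge d\phi^{3}),\\
Q&=\int_{f>0}\Big(\frac{|\nabla\omega|^{2}}{f}
+f\Big|d\phi^{1}-\frac{\omega}{f}\Big|^{2}\Big)dV+\int P\,dV .
\end{align}
Both are nonnegative, because
$|\omega\wedge d\phi^{2}\wedge d\phi^{3}|\leq f|d\phi^{2}||d\phi^{3}|$.

\begin{lemma}
For every metric on $\Sigma$ we have
$\int f(|d\phi|^{2}-S)\,dV\geq2V_{0}$, and also
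\begin{equation}
2\big(\Vol(\Sigma)-V_{0}\big)\geq4\pi\|\alpha\|_{T}+2\int(f-1)^{2}dV+Q
+\int f\big(3+S-|d\phi|^{2}\big)dV . \label{volume}
\end{equation}
\end{lemma}

\noindent\emph{Proof.} The difference $d\phi^{1}-\omega$ is an exact form plus
an element of $W$. On a sphere $s$ the map $\phi$ lifts to $\mathbb{R}^{3}$, so
$\int\eta_{s}\wedge d\phi^{2}\wedge d\phi^{3}=\int_{s}d\phi^{2}\wedge d\phi^{3}=0$.
Moreover, $\omega$ is orthogonal both to exact forms and to $W$. Therefore
\begin{equation}
\int\omega\wedge d\phi^{2}\wedge d\phi^{3}=V_{0},\qquad
\int\langle\omega,d\phi^{1}\rangle\,dV=\int f^{2}dV .
\end{equation}
The first relation gives
\begin{equation}
\int f\big(|d\phi^{2}|^{2}+|d\phi^{3}|^{2}\big)dV=2V_{0}+\int P\,dV .
\label{tangent}
\end{equation}
Together with (\ref{sternW}), this proves the first assertion. The second
relation gives, on expanding the square,
\begin{equation}
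\int f|d\phi^{1}|^{2}dV
=\int_{f>0}f\Big|d\phi^{1}-\frac{\omega}{f}\Big|^{2}dV+\int(2f^{2}-f)\,dV .
\label{normal}
\end{equation}
Adding (\ref{sternW}), (\ref{tangent}) and (\ref{normal}), we find
\[
\int f\big(|d\phi|^{2}-S\big)dV\geq4\pi\|\alpha\|_{T}+2V_{0}+Q+\int(2f^{2}-f)\,dV .
\]
Inequality (\ref{volume}) follows from $2f^{2}-f=2(f-1)^{2}+3f-2$. \eop

\noindent\emph{Proof of Theorem 1.} We first make $S-|d\phi|^{2}$ constant by a
conformal change, as in the conformal method for scalar fields \cite{CIP}. For
$\hat g=w^{4}g$,
\[
\hat S-|d\phi|_{\hat g}^{2}=w^{-5}Lw,\qquad L=-8\Delta+S-|d\phi|^{2}.
\]
Let $w_{1}>0$ be the first eigenfunction of $L$, with eigenvalue $\mu$. If
$\mu\geq0$, the metric $w_{1}^{4}g$ violates the first assertion of Lemma 2.
Hence $\mu<0$. A small multiple and a large multiple of $w_{1}$ are then a
subsolution and a supersolution of $Lw=-3w^{5}$. This equation therefore has a
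smooth solution $w>0$, and $\hat g=w^{4}g$ satisfies
$|d\phi|_{\hat g}^{2}-\hat S=3$.

Multiply the equation by $w$, integrate, and use (\ref{constraint}):
\[
\int\big(8|\nabla w|^{2}+3w^{6}\big)dV\leq\int(3h^{2}-D)w^{2}dV .
\]
Insert the identity $3h^{2}w^{2}=2h^{3}+w^{6}-(w^{2}-h)^{2}(w^{2}+2h)$, and note
that $\int w^{6}dV$ is the volume of $\hat g$. Lemma 2, applied to $\hat g$, now
yields
\begin{align}
2E(\Sigma)\geq{}&4\pi\|\alpha\|_{T}+2\int(f-1)^{2}d\hat V+Q\nonumber\\
&+\int\Big[8|\nabla w|^{2}+Dw^{2}+(w^{2}-h)^{2}(w^{2}+2h)\Big]dV, \label{full}
\end{align}
where $\omega$, $f$ and $Q$ refer to $\hat g$. Every term on the right is
nonnegative, and $e$ is arbitrary. This proves (\ref{main}).

Suppose now that $E(\Sigma)=\Etop$, and choose $e$ to attain the maximum. All
terms of (\ref{full}) after the first must vanish. Thus $h=w^{2}$ is a positive
constant, $\hat g=h^{2}g$, and $D=0$. With respect to $\hat g$, the form
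$\omega=d\phi^{1}$ is parallel and of unit length, and $P=0$.

The condition $P=0$ says that $d\phi^{2}$ and $d\phi^{3}$ have the same squared
length $b$, and that, where $b>0$, the frame $(\omega,d\phi^{2},d\phi^{3})$ is
orthogonal and positively oriented. Hence $*d\phi^{2}=d\phi^{3}\wedge\omega$ and
$*d\phi^{3}=\omega\wedge d\phi^{2}$. These forms are closed, so $\phi$ is
harmonic. Since $\omega$ is parallel, $\hat g$ is locally a product. Its scalar
curvature is $\hat S=|d\phi|_{\hat g}^{2}-3=2b-2$, and therefore
\[
\Ric(\hat g)=(b-1)(\hat g-\omega\otimes\omega)
=\sum_{i}d\phi^{i}\otimes d\phi^{i}-\hat g .
\]
So (\ref{HE}) holds. Also $H$ is constant, and after a possible time reversal it
is positive. Since $\sigma=0$ and $\dot\phi=0$, the data on $\Sigma$ are those
of (\ref{coast}) at the time when $R=1/h$.

From $T'(n,n)=0$ and the dominant energy condition, $T'$ vanishes on $\Sigma$. A
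conserved tensor obeying that condition vanishes throughout the domain of
dependence of a surface on which it is zero (\cite{HE}, Sec.~4.3). Hence $T'=0$
everywhere. Spacetime is then a globally hyperbolic Einstein--scalar development
of the data, and it embeds in the maximal one \cite{CBG,Ringstrom}. The maximal
development is (\ref{coast}). Indeed, the timelike geodesics of (\ref{coast})
are future complete, while towards the past the spacetime scalar curvature
$4\Lambda+(1+2b)/R^{2}$ diverges along them.

Finally, if $E(\Sigma)=0$, the argument applies to every unit vector $e$, with
the same $\hat g$. Then $|e\cdot d\phi|_{\hat g}=1$ for all $e$. So $\phi$ is a
local isometry from $(\Sigma,\hat g)$ to $\mathbb{T}$, and hence a finite
covering. This is the BT Universe. \eop

A small energy also implies closeness to the BT Universe in most of space. If
$H$ is constant on $\Sigma$, then for every unit vector $e$
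\begin{equation}
\int_{\Sigma}\min\Big\{1,\ \Big(\frac{|e\cdot d\phi|}{h}-1\Big)^{2}
+\frac{D}{h^{2}}\Big\}\,h^{3}dV\leq4E(\Sigma). \label{stable}
\end{equation}
To see this, note that $h>0$ by (\ref{main}), and apply (\ref{volume}) to the
metric $h^{2}g$. Its last integrand becomes $fD/h^{2}$. Where $f\leq\frac12$ we
have $2(f-1)^{2}\geq\frac12$. Where $f\geq\frac12$, the terms
$f|d\phi^{1}-\omega/f|^{2}+fD/h^{2}$ amount to at least half of the second entry
of the minimum. Integration gives (\ref{stable}).

\section{Solution for the Scale-Factor}

In this section $T'$ also obeys the strong energy condition. By (\ref{field}),
every unit timelike vector $u$ then satisfies
\begin{equation}
\Ric(u,u)\geq-\Lambda . \label{sec}
\end{equation}
The creation itself is not a surface of spacetime, so its energy must be a
limit. Following Eardley and Smarr \cite{ES}, we say that Cauchy surfaces
$\Sigma_{j}$ approach a \emph{crushing beginning} if
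$\min_{\Sigma_{j}}H\to+\infty$. They need not have constant mean curvature or
belong to a foliation.

\begin{theorem}
Let $\Sigma_{j}$ approach a crushing beginning. If $E(\Sigma_{j})\to0$, then
spacetime is an open part of the BT Universe. In particular $T'=0$,
$p=-\rho/3$, and the scale-factor is (\ref{scale}). More generally, if
$E(\Sigma_{j})\to\Etop$, then spacetime is an open part of a coasting solution
as in Theorem 1.
\end{theorem}

\noindent\emph{Proof.} We shall carry all the $\Sigma_{j}$ to one fixed surface
without increasing their energy.

Let a surface with $H>3\beta$ move with velocity $Nn$, and put
$Z=|\sigma|^{2}+\Ric(n,n)+\Lambda\geq0$. The standard variation formulas are
\begin{equation}
\partial_{s}dV=NH\,dV,\qquad
\partial_{s}H=\Delta N-N\big(\tfrac32h^{2}+Z\big). \label{var}
\end{equation}
Since $d(h^{3})/dH=\frac23hH$, they give
\begin{equation}
\frac{dE}{ds}=\frac23\int hH\,(\Delta N-NZ)\,dV . \label{mono}
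\end{equation}

Next we recall a comparison argument (cf.\ \cite{MT}). Let $\kappa>3\beta$, and
let $A$, $B$ be Cauchy surfaces with $H\geq\kappa$ on $A$ and $H\leq\kappa$ on
$B$. Then no point of $A$ lies in the chronological future of $B$. Otherwise
there would be a longest timelike geodesic from $B$ to $A$, of length $\ell>0$,
orthogonal to both. Vary it along $y(\tau)$ times each vector of a parallel
orthonormal frame normal to it, and sum the second variations. By (\ref{sec}),
\[
0\geq\kappa\big(y(\ell)^{2}-y(0)^{2}\big)
-\int_{0}^{\ell}\big(3y'^{2}+\Lambda y^{2}\big)d\tau .
\]
For $y=e^{\kappa\tau/3}$ the right side equals
$(\kappa^{2}/3-\Lambda)\int y^{2}d\tau>0$, a contradiction. It follows that at
most one Cauchy surface has $H\equiv\kappa$. If the inequalities on $A$ and $B$
are strict, the two surfaces cannot touch either, since at a point of contact
the earlier one would have mean curvature no larger than the later one.

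We use the following result of Gerhardt (\cite{Gerhardt}, Secs.~2--5, with time
reversed; see also \cite{EH}). Suppose that the compact Cauchy surface $A$ lies
to the past of the Cauchy surface $B$, with $H\geq\kappa$ on $A$ and
$H\leq\kappa$ on $B$. Then the flow with $N=H-\kappa$ that starts from $A$
exists for all $s\geq0$. It stays between $A$ and $B$, preserves $H\geq\kappa$,
and converges in $C^{2}$ to a smooth Cauchy surface with $H\equiv\kappa$.

Choose $\kappa>\max(3\beta,\max_{\Sigma_{1}}H)$. For large $j$ we have
$H>\kappa$ on $\Sigma_{j}$, so $\Sigma_{j}$ lies to the past of $\Sigma_{1}$.
Run the flow from $\Sigma_{j}$. The product $hH$ is an increasing function of
$H$, so (\ref{mono}) gives
\[
\frac{dE}{ds}=-\frac23\int\Big(\frac{d(hH)}{dH}|\nabla H|^{2}
+hH(H-\kappa)Z\Big)dV\leq0 .
\]
The limit $\Sigma_{*}$ has $H\equiv\kappa$, and is therefore the same for all
large $j$. Thus
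\begin{equation}
\Etop\leq E(\Sigma_{*})\leq\liminf_{j}E(\Sigma_{j}),
\end{equation}
and Theorem 1, applied to $\Sigma_{*}$, completes the proof. \eop

In \cite{BT}, inflation is read off from the exact solution. When the energy is
not zero, the same scale-factor still governs the volume.

\begin{theorem}
Let $\beta>0$. Suppose that a region is foliated by Cauchy surfaces
$\Sigma_{t}$, $t_{1}\leq t<t_{2}$, with $t_{1}>0$, $t$ increasing to the future,
and $H=3\beta\coth\beta t$. Put $E_{1}=E(\Sigma_{t_{1}})$. Then
\begin{equation}
V_{0}R(t)^{3}\leq\Vol(\Sigma_{t})\leq(V_{0}+E_{1})R(t)^{3}. \label{growth}
\end{equation}
If $t_{2}=\infty$, there is a subset of $\Sigma_{t_{1}}$, filling at least the
fraction
\begin{equation}
\frac{V_{0}}{V_{0}+E_{1}} \label{fraction}
\end{equation}
of its volume, whose normal observers live for infinite proper time $\tau$. The
volume element of each of them is asymptotic to a positive multiple of
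$e^{3\beta\tau}$.
\end{theorem}

\noindent\emph{Proof.} Here $h=1/R$ and $\partial_{t}H=-\frac32h^{2}$. By
(\ref{var}), the lapse satisfies $-\Delta N+(\frac32h^{2}+Z)N=\frac32h^{2}$, and
the maximum principle gives $0<N\leq1$. Along a normal curve the volume element
is multiplied by $q\,R(t)^{3}/R(t_{1})^{3}$, where
\[
q=\exp\Big(-\int_{t_{1}}^{t}H(1-N)\,dt\Big)\leq1
\]
is nonincreasing in $t$. If $\langle q\rangle$ is the volume average of $q$ over
$\Sigma_{t_{1}}$, then
$\Vol(\Sigma_{t})/R(t)^{3}=(V_{0}+E_{1})\langle q\rangle$. By Theorem 1 this is
at least $V_{0}$, which proves (\ref{growth}).

If $t_{2}=\infty$, monotone convergence shows that $q_{\infty}=\lim q$ has
average at least (\ref{fraction}). Since $q_{\infty}\leq1$, it is positive on at
least that fraction of the volume. On this set $\int(1-N)\,dt$ is finite,
because $H\geq3\beta$. So $t-\tau$ has a finite limit, and the last assertion
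follows from (\ref{scale}). \eop

We now show that Theorems 1 and 2 are sharp. Let $F$ be a Riemann surface of
genus $\nu\geq2$, and let $\psi:F\to T^{2}$ be a holomorphic map of degree $m$
onto a flat torus. Take
\[
\Sigma=(\mathbb{R}/\ell\mathbb{Z})\times F,\qquad
\mathbb{T}=(\mathbb{R}/\ell\mathbb{Z})\times T^{2},\qquad \phi=(x,\psi).
\]
Let $g_{0}$ be the hyperbolic metric of $F$, and write
$\psi^{*}|dz|^{2}=b_{0}g_{0}$. The equation
\begin{equation}
\Delta_{g_{0}}v=e^{2v}-1-b_{0} \label{KW}
\end{equation}
has the subsolution $0$ and the supersolution $\frac12\log(1+\max b_{0})$, and
hence a smooth solution (cf.\ \cite{KW}). The metric $e^{2v}g_{0}$ has Gauss
curvature $b-1$, where $b=b_{0}e^{-2v}$. Since $\psi$ is harmonic,
$\hat g=dx^{2}+e^{2v}g_{0}$ solves (\ref{HE}), and we have a coasting solution.

Integrating (\ref{KW}) gives the area $4\pi(\nu-1)+m\Area(T^{2})$ for $F$. Also
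$\|[dx]\|_{T}=(2\nu-2)\ell$, because a fibre minimizes the seminorm
\cite{Thurston}. On every surface of constant $t$, therefore,
\begin{equation}
E=4\pi(\nu-1)\ell=\Etop,\qquad
\frac{E}{V_{0}}=\frac{4\pi(\nu-1)}{m\Area(T^{2})} .
\end{equation}
So the coefficient $2\pi$ in the definition of $\Etop$ cannot be increased.

These Universes are inhomogeneous: the density is $\rho=(1+2b)/(2R^{2})$, and
$b$ vanishes precisely at the branch points of $\psi$. Nevertheless they have
the scale-factor (\ref{scale}), a mean principal pressure $-\rho/3$, and a mass
$M=\int\rho\,dV$ proportional to $R$, which vanishes at $t=0$. Moreover
$E/V_{0}$ can be made as small as we please, with $\mathbb{T}$ fixed. It is
enough to let $F$ be a genus two double cover of an unbranched cover of $T^{2}$
of large degree. Thus the hypothesis $E\to0$ of Theorem 2 cannot be replaced by
$M\to0$, by the Machian relation, or by the smallness of $E/V_{0}$.

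\section{Discussion of Results and Conclusion}

Berman and Trevisan assume the Robertson--Walker metric and the Machian
relation. Here both are conclusions. By (\ref{mach}), the Machian relation is
the equality case of an inequality $\mathcal{M}\geq\frac32V_{0}R$, valid on
every Cauchy surface of constant mean curvature. In the class (\ref{field}), a
Universe created with zero energy has no gravitational waves, no other matter,
and no topology other than the torus.

The closest earlier result is the vacuum bound of \cite{FM,Anderson}, which on a
hyperbolic manifold is attained by the Milne model. The functional
(\ref{energy}) and its decrease along foliations of constant mean curvature come
from \cite{FM,FK,MM,Mondal}. Inequality (\ref{stern}) is Stern's, and the link
between scalar curvature and the Thurston norm goes back to Kronheimer and
Mrowka \cite{KM}. What we add is the volume inequality (\ref{volume}), which
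needs no bound on $d\phi$, together with its cosmological consequences. A
different mass for closed Universes, minimized by locally de Sitter spacetimes,
was studied by Szabados \cite{Szabados}. Lott \cite{Lott} has used monotone
volume quantities to identify local limits of Milne type at vacuum crushing
singularities, whereas Theorem 2 determines the whole spacetime.

Kleban and Senatore \cite{KS} showed that, for flat or open topology, some
region must go on expanding. Creminelli, Hershkovits, Senatore and Vasy
\cite{CHSV} proved a de Sitter no-hair theorem assuming two-dimensional symmetry
orbits. For the present matter content, Theorem 3 gives an explicit lower bound
on the inflating fraction of the initial volume, without symmetry. That the
foliation continues to $t=\infty$ is a hypothesis there, and we have not proved
it.

Our results are classical, and they concern the case $k=0$. For $k=\pm1$, the
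natural counterpart has a spherical or hyperbolic field space. Our proof uses
the closed forms $d\phi^{i}$ and does not cover those cases.

\begin{thebibliography}{99}

\bibitem{Tryon} E. P. Tryon, Nature \textbf{246}, 396 (1973).

\bibitem{CooIs} F. I. Cooperstock and M. Israelit, Found. Phys. \textbf{25}, 631
(1995).

\bibitem{Berman2009} M. S. Berman, Int. J. Theor. Phys. \textbf{48}, 3278
(2009).

\bibitem{BT} M. S. Berman and L. A. Trevisan, \emph{On the Creation of Universe
out of Nothing}, arXiv preprint (April 2001; final version 2010).

\bibitem{FM} A. E. Fischer and V. Moncrief, Class. Quantum Grav. \textbf{18},
4493 (2001); \textbf{19}, 5557 (2002).

\bibitem{FK} D. Fajman and K. Kr\"oncke, \emph{On the CMC-Einstein-$\Lambda$
flow}, arXiv:1805.01405.

\bibitem{MM} V. Moncrief and P. Mondal, \emph{Could the Universe have an exotic
topology?}, arXiv:1903.00323.

\bibitem{Mondal} P. Mondal, \emph{Asymptotic behavior of a matter filled
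universe with exotic topology}, arXiv:1911.01233.

\bibitem{Anderson} M. T. Anderson, Asian J. Math. \textbf{10}, 127 (2006).

\bibitem{Stern} D. L. Stern, \emph{Scalar curvature and harmonic maps to
$S^{1}$}, J. Differential Geom. \textbf{122}, 259 (2022), arXiv:1908.09754.

\bibitem{Lee} J. Lee, T. H. Lee, T. Y. Moon and P. Oh, \emph{De-Sitter nonlinear
sigma model and accelerating universe}, arXiv:0905.2653.

\bibitem{Solid} S. Endlich, A. Nicolis and J. Wang, \emph{Solid inflation}, JCAP
\textbf{10} (2013) 011.

\bibitem{List} B. List, Comm. Anal. Geom. \textbf{16}, 1007 (2008).

\bibitem{Muller} R. M\"uller, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45}, 101
(2012).

\bibitem{Thurston} W. P. Thurston, \emph{A norm for the homology of
3-manifolds}, Mem. Amer. Math. Soc. \textbf{59}, no.~339, 99 (1986).

\bibitem{CIP} Y. Choquet-Bruhat, J. Isenberg and D. Pollack, Class. Quantum
Grav. \textbf{24}, 809 (2007).

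\bibitem{HE} S. W. Hawking and G. F. R. Ellis, \emph{The Large Scale Structure
of Space-Time} (Cambridge University Press, 1973).

\bibitem{CBG} Y. Choquet-Bruhat and R. Geroch, Commun. Math. Phys. \textbf{14},
329 (1969).

\bibitem{Ringstrom} H. Ringstr\"om, \emph{The Cauchy Problem in General
Relativity} (European Mathematical Society, 2009).

\bibitem{ES} D. M. Eardley and L. Smarr, Phys. Rev. D \textbf{19}, 2239 (1979).

\bibitem{MT} J. E. Marsden and F. J. Tipler, Phys. Rep. \textbf{66}, 109 (1980).

\bibitem{Gerhardt} C. Gerhardt, \emph{Hypersurfaces of prescribed mean curvature
in Lorentzian manifolds}, Math. Z. \textbf{235}, 83 (2000), arXiv:math/0409465.

\bibitem{EH} K. Ecker and G. Huisken, Commun. Math. Phys. \textbf{135}, 595
(1991).

\bibitem{KW} J. L. Kazdan and F. W. Warner, Ann. of Math. \textbf{99}, 14
(1974).

\bibitem{KM} P. B. Kronheimer and T. S. Mrowka, Math. Res. Lett. \textbf{4}, 931
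(1997).

\bibitem{Szabados} L. B. Szabados, \emph{On the total mass of closed universes
with a positive cosmological constant}, arXiv:1306.3863.

\bibitem{Lott} J. Lott, \emph{Kasner-like regions near crushing singularities},
arXiv:2008.02674.

\bibitem{KS} M. Kleban and L. Senatore, \emph{Inhomogeneous anisotropic
cosmology}, arXiv:1602.03520.

\bibitem{CHSV} P. Creminelli, O. Hershkovits, L. Senatore and A. Vasy, \emph{A
de Sitter no-hair theorem for 3+1d cosmologies with isometry group forming
2-dimensional orbits}, arXiv:2004.10754.

\end{thebibliography}
\end{document}
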